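\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Pa}{\mathbf{P}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\Para}{\mathbf{Para}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\mathbin{\fatsemi}}
\newcommand{\gt}{\boxtimes}
\newcommand{\oc}{\mathbin{;}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\del}{\mathsf{del}}

\title[Modular Completeness for Graded String Diagrams]{A Short Proof of Modular Completeness\\ for Graded String Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

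\begin{document}

\begin{abstract}
We give a short proof of the modular completeness theorem of Sarkis and Zanasi, which turns presentations of two coloured props $\G$ and $\C$ into a graded presentation of $\Para(\G,\C)$. The syntactic part of the proof rests on one calculation, for the monoidal product, to which composition and regrading both reduce. The semantic part is the cancellation of an isomorphism. The argument needs no conservativity result, so the hypothesis that the unit of $\G$ is strictly terminal can be dropped. We illustrate this with a grading category of causal interventions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Grading is a common device for recording what a computation depends on besides its input. It appears in the semantics of effects~\cite{Kat14}, in trace semantics~\cite{MPS15}, and in compositional models of imprecise probability~\cite{LS25}. In a category graded by a monoidal category $\G$~\cite{Woo76,LW25}, morphisms are labelled by objects of $\G$, labels multiply under composition, and morphisms of $\G$ act by relabelling. A basic example is the para construction~\cite{CGHR22}: when $\G$ acts on $\C$, a morphism $a\bullet u\to v$ of $\C$ counts as a morphism $u\to v$ of grade $a$ in $\Para(\G,\C)$.

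Sarkis and Zanasi~\cite{SZ25a,SZ25b} developed string diagrams and equational theories for the symmetric monoidal version of these structures. Their central result~\cite[Theorem~4.5]{SZ25b} presents $\Para(\G,\C)$ by adding to a presentation of $\C$ one bent wire for each colour of $\G$, together with axioms that slide the generators of $\G$ around the bend. They assume that the unit $\eps$ of $\G$ is \emph{strictly terminal}, meaning that it is terminal and has no morphism to another object.

Their proof, the only one we know of, goes through four lemmas. The first analyses derivations to show that a graded theory is conservative over its $\eps$-graded fragment, and this is where strict terminality enters. The second computes the action on objects. The third shows by induction that every morphism $t$ of $\G$ slides to a term denoting $t\bullet\id_\eps$. The fourth uses the third to construct a factorisation of each diagram, with a separate derivation for each of the three operations. These are Lemmas 3.18, 4.1, 4.3 and 4.4 of~\cite{SZ25b}.

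\subsection*{Our Contributions}
We prove the theorem, for an arbitrary $\G$, from the bare existence of a factorisation: each diagram equals a row of bent wires followed by \emph{some} diagram of $\C$ (Lemma~\ref{lem:standard}). Since we do not track which diagram of $\C$ appears, only the monoidal product requires a calculation. A composite or a regrading is then just a product followed by a diagram of $\C$. The factorisation makes the first map below surjective,
\[
\C(uk^a,v)\xrightarrow{\ \text{bend}\ }\{\text{diagrams }u\to v\text{ of grade }a\}\xrightarrow{\ \text{interpret}\ }\C(a\bullet u,v),
\]
and the composite is precomposition with an isomorphism $a\bullet u\cong uk^a$. Hence interpretation is bijective (Theorem~\ref{thm:main}). The first three of the four lemmas above are not needed, and we use no result of~\cite{SZ25b} in the proof.

\medskip
\noindent\textbf{Comparison with earlier work.}
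The theory, its interpretation, the shape of the factorisation, and the cancellation of the bent wires in the semantics all come from~\cite{SZ25b}. Pulling freely added states to the front of a diagram is an older idea. It underlies functional completeness in the work of Lambek~\cite{Lam74} and Pavlovi\'c~\cite{Pav97}, and the monoidal indeterminates of Hermida and Tennent~\cite{HT12}, which are the closest ungraded analogue. Verifying a presentation by a family of representatives that the semantics separates is also standard, see e.g.~\cite{Laf03}. What we add is the reduction of everything to the product case, and the observation that existence of the factorisation is enough.

\medskip
\noindent\textbf{Synopsis.}
Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:case} gives an instance in which strict terminality fails.

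\section{Background}\label{sec:background}

\subsection{Monoidal Theories}
A \textbf{prop} is a symmetric strict monoidal category whose monoid of objects is the set of words over some set of colours. We write $\eps$ for the empty word, $\oc$ for composition in diagrammatic order, $\otimes$ for the product, and $\sigma$ for symmetries. A \textbf{prop functor} is a symmetric strict monoidal functor between props.

A \textbf{monoidal theory} $(\Sigma,E)$ consists of colours, typed generators, and equations between terms. Terms are built by $\oc$ and $\otimes$ from generators, identities, and symmetries of two colours. The theory \textbf{presents} the prop of terms modulo $E$ and the laws of props. A prop functor out of this prop is thus an interpretation of $\Sigma$ that satisfies $E$. Since $s\otimes t=(s\otimes\id)\oc(\id\otimes t)$, each morphism is a possibly empty composite of \textbf{layers} $\id_x\otimes g\otimes\id_y$, where $g$ is a generator or a symmetry of two colours.

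\subsection{Graded Theories}
We follow the definitions of~\cite[Section~3]{SZ25b}, but write the graded product as $\gt$ to tell it apart from $\otimes$. Let $\G$ be a prop.

\begin{defi}[Graded prop]
A \textbf{$\G$-graded prop} $\D$ has as objects the words over a set of colours, and has a set $\D_a(u,v)$ of morphisms $u\xrightarrow{a}v$ for each $a\in\G$. It has identities and symmetries of grade $\eps$, and operations
\begin{align*}
\gc&:\D_a(u,v)\times\D_b(v,w)\to\D_{ab}(u,w),\\
\gt&:\D_a(u,v)\times\D_b(u',v')\to\D_{ab}(uu',vv'),\\
t\star-&:\D_b(u,v)\to\D_a(u,v)\qquad\text{for }t:a\to b\text{ in }\G,
\end{align*}
the last of which is called \textbf{regrading}. The operations $\gc$ and $\gt$ are associative, with units $\id_u$ and $\id_\eps$ respectively, and the $\eps$-graded morphisms form a prop $\D_\eps$. Moreover, whenever $f,f',g,g'$ have grades $a,a',b,b'$ and the types match,
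\begin{gather}
\id_a\star f=f,\qquad s\star(t\star f)=(s\oc t)\star f,\tag{G1}\label{G1}\\
(s\otimes t)\star(f\mathbin{\square}g)=(s\star f)\mathbin{\square}(t\star g)\qquad\text{for }\square\in\{\gc,\gt\},\tag{G2}\label{G2}\\
(f\gt f')\gc(g\gt g')=(\id_a\otimes\sigma_{a',b}\otimes\id_{b'})\star\big((f\gc g)\gt(f'\gc g')\big),\tag{G3}\label{G3}\\
(f\gt g)\gc\sigma=\sigma_{a,b}\star\big(\sigma\gc(g\gt f)\big).\tag{G4}\label{G4}
\end{gather}
A \textbf{graded functor} preserves grades and all of this structure.
\end{defi}

A symmetry with an empty argument is an identity. So the regrading in \eqref{G3} disappears when $f'$ or $g$ has grade $\eps$, and the one in \eqref{G4} disappears when $f$ or $g$ does.

\begin{defi}[Graded theory]
A \textbf{graded theory} $\Th$ consists of colours, generators $u\xrightarrow{a}v$, and equations between graded terms of equal type and grade. Graded terms are built from generators, identities and symmetries by $\gc$, $\gt$, and regrading along morphisms of $\G$. The \textbf{syntactic category} $\Syn_\Th$ is the graded prop of terms modulo the least congruence containing the equations and the laws of graded props. We say that $\Th$ \textbf{presents} $\D$ if $\Syn_\Th\cong\D$ as graded props.
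\end{defi}

An interpretation of the generators in $\D$ extends recursively to terms, and having the same interpretation is a congruence containing the laws. If the equations of $\Th$ hold, we therefore get a graded functor $\Syn_\Th\to\D$.

\subsection{Actegories}
A \textbf{symmetric monoidal action} of $\G$ on a prop $\C$ is a symmetric monoidal functor $\bullet:\G\times\C\to\C$ with coherent structure isomorphisms~\cite{CG22,CGHR22}. These supply natural isomorphisms
\[
\lambda_u:\eps\bullet u\to u,\qquad
\theta:ab\bullet u\to b\bullet(a\bullet u),\qquad
\iota:ab\bullet uu'\to(a\bullet u)\otimes(b\bullet u'),
\]
which need not be identities.

\begin{defi}[Graded para]
The graded prop $\Pa=\Para(\G,\C)$ has the objects of $\C$ and the hom-sets $\Pa_a(u,v)=\C(a\bullet u,v)$. For $f$ of grade $a$ and $g$ of grade $b$, its operations are
\[
t\star f=(t\bullet\id)\oc f,\qquad
f\gc g=\theta\oc(\id_b\bullet f)\oc g,\qquad
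f\gt g=\iota\oc(f\otimes g).
\]
Its identities are the $\lambda_u$ and its symmetries are the $\lambda_{uv}\oc\sigma_{u,v}$.
\end{defi}

We use the coherence of the action only through the fact that $\Pa$ is a graded prop, which the statement of the theorem presupposes. For $h:v\to w$ in $\C$, put $J(h)=\lambda_v\oc h\in\Pa_\eps(v,w)$. We record three immediate consequences of the formulas.
\begin{enumerate}
\item[(P1)] $f\gc J(h)=(f\gc\lambda_v)\oc h=f\oc h$.
\item[(P2)] $J:\C\to\Pa_\eps$ is a prop functor. It preserves identities and symmetries by definition, and composition by (P1). For products, $J(h)\gt J(h')=(\lambda_v\gt\lambda_{v'})\oc(h\otimes h')=J(h\otimes h')$.
\item[(P3)] If $f$ and $g$ are invertible as morphisms of $\C$, then so is $f\gt g$.
\end{enumerate}

\section{Modular Completeness for Graded Theories}\label{sec:main}

Fix props $\G$ and $\C$, presented by $(\Sigma^{\mathsf v},E^{\mathsf v})$ and $(\Sigma^\C,E^\C)$, and a symmetric monoidal action of $\G$ on $\C$. Let $\Pa=\Para(\G,\C)$. We make no assumption on the unit of $\G$, and we use the same symbol for a $\Sigma^\C$-term and the morphism of $\C$ it denotes.

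For a colour $\cc$ of $\G$, let $k_\cc=\cc\bullet\eps$. The identity of $k_\cc$ in $\C$ is then a morphism $e_\cc:\eps\xrightarrow{\cc}k_\cc$ of $\Pa$. For a word $a=\cc_1\cdots\cc_n$, put
\[
k^a=k_{\cc_1}\cdots k_{\cc_n}
\qquad\text{and}\qquad
e_a=e_{\cc_1}\gt\cdots\gt e_{\cc_n}:\eps\xrightarrow{a}k^a,
\]
with $e_\eps=\lambda_\eps$. By (P3), $e_a:a\bullet\eps\to k^a$ is invertible in $\C$. For each generator $g:a\to b$ in $\Sigma^{\mathsf v}$, we can therefore choose a $\Sigma^\C$-term $g_\eps:k^a\to k^b$ with
\begin{equation}\label{eq:geps}
e_a\oc g_\eps=(g\bullet\id_\eps)\oc e_b\qquad\text{in }\C.
\end{equation}

\begin{defi}[The theory $\Th$]\label{def:theory}
The graded theory $\Th$ contains the colours, generators and equations of $(\Sigma^\C,E^\C)$, in grade $\eps$. It has a further generator $\eta_\cc:\eps\xrightarrow{\cc}k_\cc$, the bent wire, for each colour $\cc$ of $\G$. Writing $\eta_a=\eta_{\cc_1}\gt\cdots\gt\eta_{\cc_n}$ and $\eta_\eps=\id_\eps$, its further equations are
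\begin{equation}\label{eq:slide}
g\star\eta_b=\eta_a\gc g_\eps\qquad\text{for each }g:a\to b\text{ in }\Sigma^{\mathsf v}.
\end{equation}
\end{defi}

\begin{rem}
This is the theory of~\cite[Section~4]{SZ25b}, up to two points of presentation. There, the canonical isomorphisms $e_a$ are treated as identities, so that \eqref{eq:geps} reads $g_\eps=g\bullet\id_\eps$. There, too, the equation
\begin{equation}\label{eq:swap}
\sigma_{\cc,\dd}\star\eta_{\dd\cc}=\eta_{\cc\dd}\gc\sigma_{k_\cc,k_\dd}
\end{equation}
is listed as an axiom. It is the instance $f=\eta_\cc$, $g=\eta_\dd$ of \eqref{G4}, so it holds in $\Syn_\Th$ whether or not we list it.
\end{rem}

Write $\Syn=\Syn_\Th$. As $E^\C$ holds in the prop $\Syn_\eps$, reading $\Sigma^\C$-terms as graded terms defines an identity-on-objects prop functor $H:\C\to\Syn_\eps$. We do not need to know that $H$ is full or faithful. Call a morphism of $\Syn$ \textbf{plain} if it lies in the image of $H$. Call $f:u\xrightarrow{a}v$ \textbf{standard} if, for some plain $p:uk^a\to v$,
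\[
f=(\id_u\gt\eta_a)\gc p,
\qquad\text{in pictures}\qquad
\begin{tikzpicture}[baseline=-1ex]
\draw[rounded corners] (-0.35,-0.45) rectangle (0.35,0.45);
\node at (0,0) {$p$};
\draw (-1.5,0.25) node[left] {$u$} -- (-0.35,0.25);
\draw[orange!80!black] (-1,-0.7) node[below] {$a$} -- (-1,-0.25) -- (-0.35,-0.25);
\draw (0.35,0) -- (1,0) node[right] {$v$};
\end{tikzpicture}
\]

\begin{lem}\label{lem:standard}
Every morphism of $\Syn$ is standard.
\end{lem}

\begin{proof}
Plain morphisms and the $\eta_a$ are standard. Every term is built from these, so it suffices to show that $\gt$, $\gc$ and $\star$ preserve standard morphisms. Let $f=(\id_u\gt\eta_a)\gc p$ and $f'=(\id_{u'}\gt\eta_{a'})\gc p'$, with $p$ and $p'$ plain. In each use of \eqref{G3} and \eqref{G4} below, one of the two exchanged grades is $\eps$, so no regrading arises.

\emph{Product.} By \eqref{G4}, $\eta_a\gt\id_{u'}=(\id_{u'}\gt\eta_a)\gc\sigma_{u',k^a}$. Hence, by \eqref{G3},
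\begin{align*}
f\gt f'&=(\id_u\gt\eta_a\gt\id_{u'}\gt\eta_{a'})\gc(p\gt p')\\
&=(\id_{uu'}\gt\eta_{aa'})\gc(\id_u\gt\sigma_{u',k^a}\gt\id_{k^{a'}})\gc(p\gt p'),
\end{align*}
which is standard. Since plain morphisms compose, we obtain:
\begin{equation}\label{eq:principle}
\text{a product of standard morphisms, followed by a plain one, is standard.}\tag{$*$}
\end{equation}

\emph{Composition.} If $f$ has codomain $u'$, then \eqref{G3} gives
\[
f\gc f'=(f\gt\id_\eps)\gc(\id_{u'}\gt\eta_{a'})\gc p'=(f\gt\eta_{a'})\gc p',
\]
and \eqref{eq:principle} applies.

\emph{Regrading.} By \eqref{G1}, it is enough to regrade $f$ by a layer $\id_x\otimes g\otimes\id_y$ of $\G$. Let $b$ be the codomain of $g$, so that $a=xby$. By \eqref{G1} and \eqref{G2},
\[
(\id_x\otimes g\otimes\id_y)\star f=\big(\id_u\gt\eta_x\gt(g\star\eta_b)\gt\eta_y\big)\gc p.
\]
The factor $g\star\eta_b$ is standard by \eqref{eq:slide} or \eqref{eq:swap}, and \eqref{eq:principle} applies again.
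\end{proof}

\begin{thm}\label{thm:main}
For any presented props $\G$ and $\C$ and any symmetric monoidal action of $\G$ on $\C$, the theory $\Th$ of Definition~\ref{def:theory} presents $\Para(\G,\C)$.
\end{thm}

\begin{proof}
Interpret each generator $h$ of $\Sigma^\C$ as $J(h)$, and $\eta_\cc$ as $e_\cc$. Then $\eta_a$ is sent to $e_a$ and, by (P2), every $\Sigma^\C$-term $h$ is sent to $J(h)$. So $E^\C$ holds. The equations \eqref{eq:slide} hold because, by \eqref{eq:geps} and (P1),
\[
g\star e_b=(g\bullet\id_\eps)\oc e_b=e_a\oc g_\eps=e_a\gc J(g_\eps).
\]
We get an identity-on-objects graded functor $F:\Syn\to\Pa$ with $FH=J$.

Fix $u$, $v$ and $a$, and consider
\[
\C(uk^a,v)\xrightarrow{\ \beta\ }\Syn_a(u,v)\xrightarrow{\ F\ }\C(a\bullet u,v),
\qquad
\beta(h)=(\id_u\gt\eta_a)\gc H(h).
\]
By (P1),
\[
F\beta(h)=(\lambda_u\gt e_a)\gc J(h)=(\lambda_u\gt e_a)\oc h.
\]
The morphism $\lambda_u\gt e_a$ is invertible in $\C$ by (P3), so $F\beta$ is bijective, and in particular $\beta$ is injective. By Lemma~\ref{lem:standard}, $\beta$ is also surjective. Thus $F=(F\beta)\beta^{-1}$ is bijective on every hom-set, and $F$ is an isomorphism of graded props.
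\end{proof}

\begin{rem}
The bijectivity of $\beta$ says that the plain part of a diagram is unique. For $a=\eps$, it says that $H:\C\to\Syn_\eps$ is an isomorphism. Conservativity of $\Th$ over the theory of $\C$ is therefore a consequence of our proof, whereas it is an input to the proof in~\cite{SZ25b}.
\end{rem}

\section{Case Study: Interventions as Parameters}\label{sec:case}

A prop functor $K:\G\to\C$ induces the action $a\bullet u=Ka\otimes u$. For this action each $e_a$ is an identity and $g_\eps$ denotes $Kg$. The applications to imprecise and Gaussian probability in~\cite[Sections~5 and~7]{SZ25b} have this form, and Theorem~\ref{thm:main} returns the same presentations. We give an instance that the original hypothesis excludes.

\begin{exa}[Interventions]
Let $\C$ be the one-coloured prop whose morphisms $n\to m$ are the $2^m\times2^n$ stochastic matrices, with the Kronecker product. It has a presentation~\cite{PTSZ25} whose generators are copying, discarding $\del:1\to0$, conjunction, negation, and the biased coins $\flip_p:0\to1$ for $p\in[0,1]$.

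Let $\G$ be presented by generators $d:1\to0$ and $s_i:0\to1$ for $i\in[0,1]\sqcup\{*\}$, with equations $s_i\oc d=\id_0$. This is the grading category for causal interventions of~\cite[Section~8]{SZ25b}, where $s_*$ leaves a variable alone and $s_p$ resamples it with bias $p$. The morphisms $s_i$ show that $0$ is not strictly terminal.

We encode an intervention by a control bit and a replacement bit, setting
\[
K1=2,\qquad Kd=\del\otimes\del,\qquad Ks_*=\flip_0\otimes\flip_0,\qquad Ks_p=\flip_1\otimes\flip_p.
\]
The equations of $\G$ are respected because $0$ is terminal in $\C$. By Theorem~\ref{thm:main}, $\Para(\G,\C)$ is presented by the theory of $\C$, one generator $\eta:0\xrightarrow{1}2$, and the equations
\[
d\star\id_0=\eta\gc(\del\gt\del),\qquad
s_*\star\eta=\flip_0\gt\flip_0,\qquad
s_p\star\eta=\flip_1\gt\flip_p.
\]
Let $\mathsf{if}:3\to1$ return its second input when its first is $1$, and its third input otherwise. Then $\mathsf{do}=(\eta\gt\id_1)\gc\mathsf{if}$ behaves as an intervention point, since $s_*\star\mathsf{do}=\id_1$ and $s_p\star\mathsf{do}=\del\gc\flip_p$.
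\end{exa}

A graded category in which computations read their interventions from an environment also appears in~\cite{SCM26}. Our example does not settle the completeness question of~\cite[Remark~8.5]{SZ25b}, which concerns a different theory and a different semantic category.

\section{Conclusion}

We derived modular completeness from two facts: every graded diagram is a diagram of $\C$ with some inputs bent, and bending is interpreted by an isomorphism of $\C$. The theorem consequently holds for every presented grading prop. The equations $E^{\mathsf v}$ played no role in the argument, so in applications it is enough to know a set of generators for $\G$.

\end{document}
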